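\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\def\C{\mathcal C}
\def\I{\mathcal I}
\def\Z{\mathbb Z}
\def\la{\lambda}
\def\eps{\varepsilon}

\title{Limit shapes via positive polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study integer partitions whose consecutive parts obey a finite system of linear inequalities, with no bijection to a multiplicative class assumed. For every system, the growth of the class is governed by the smallest positive root of the associated polynomials and by its multiplicity. Under explicit conditions on the other roots, we find the growth constant and the limit shape. This covers all systems of convexity inequalities, and all systems on three consecutive parts.
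\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{Preliminaries}
A class of partitions can be specified by restricting multiplicities, or by relating neighbouring parts. Limit shapes for classes of the first kind are well understood, because multiplicities become independent under a Boltzmann measure. For the second kind, the usual approach is to find a bijection with a class of the first kind. Such bijections are fragile. There is one for \emph{convex partitions}, defined by $2\la_{i+1}\le\la_i+\la_{i+2}$. We know of none for the equally natural condition $3\la_{i+1}\le 2\la_i+\la_{i+3}$. This paper develops a theory which does not need one.

Let $\la$ be a partition with $\ell=\ell(\la)$ parts, and put $\la_i=0$ for $i>\ell$. A \emph{system} is a finite list of inequalities
\begin{equation}\label{system}
p_0\la_i+p_1\la_{i+1}+\dots+p_k\la_{i+k}\ \ge\ b\qquad\text{for all }1\le i\le\ell,
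\end{equation}
with real coefficients, $p_0>0$ and $b\ge0$. (If $p_0<0$, no nonempty partition qualifies.) We write \eqref{system} as $P(E)\la_i\ge b$, where $P(z)=\sum p_jz^j$ and $E\la_i=\la_{i+1}$. The list always includes $\la_i-\la_{i+1}\ge0$. Let $\C$ be the set of partitions satisfying the system, and $\C_n$ the set of those of size~$n$.

\subsection{Brief history}
The classical theory of limit shapes concerns multiplicative ensembles; see~\cite{V,DVZ,Y}. Among the classes \eqref{system}, minimal difference partitions were treated in~\cite{CMS,BY}. Andrews~\cite{A} and Canfield, Corteel and Hitczenko~\cite{CCH} studied partitions with nonnegative $r$-th differences. Corteel and Savage~\cite{CS}, Corteel, Savage and Wilf~\cite{CSW}, and Pak~\cite{P} found large families of systems whose solutions are in linear bijection with partitions into a prescribed set of parts.

DeSalvo and Pak~\cite{DP} showed how such bijections carry limit shapes, and so found the shapes for convex partitions and for $r$-th differences. They point out two limitations in~\cite[\S13.2, \S13.4]{DP}. Classes without a known bijection are out of reach, and classes of exponential type need a different notion of shape. We address both for the classes \eqref{system}.

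\subsection{Limit shapes}\label{intro:shapes}
Let $\rho$ be the smallest positive number which is a root of some polynomial of the system. Since $1-z$ is one of them, $\rho\le1$. Let $r$ be the largest multiplicity of $\rho$ as a root of one of these polynomials. An inequality is \emph{leading} if its polynomial attains this multiplicity.

Suppose $\rho=1$. For $\la\in\C_n$ put
\[
L=n^{1/(r+1)},\qquad \widehat\la(t)=L^{-r}\la_{\lceil tL\rceil}.
\]
A function $\Lambda$ of integral $1$ is the \emph{limit shape} of $\C$ if for all $t_0,\eps>0$ there is $c>0$ such that, for large $n$ and uniformly random $\la\in\C_n$,
\[
\mathbb P\Bigl(\,\sup_{t\ge t_0}\bigl|\widehat\la(t)-\Lambda(t)\bigr|>\eps\Bigr)\le e^{-cL}.
\]
This is a strong form of what \cite{DP} calls the conjugate limit shape.

In terms of the $r$-th differences $d=(1-E)^r\la$, the leading inequalities read
\begin{equation}\label{leading}
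Q_k(E)\,d_i\ge b_k\qquad(k=1,\dots,K),
\end{equation}
where each $Q_k$ is positive on $[0,1]$. The system is \emph{tame} if $Q_k=GR_k$ for all $k$, where $G$ is a product of cyclotomic polynomials (possibly $G=1$) and $R_1,\dots,R_K$ have no common zero on the unit circle. For integer coefficients, this says that the common zeros of the $Q_k$ on the circle are roots of unity. Every system with $r=1$ is tame, with $G=1$, because then some $Q_k$ equals~$1$.

For $\beta>0$, let $Z_{N,H}(\beta)$ be the sum of $e^{-\beta(d_1+\dots+d_N)}$ over the integer words $d\in[-H,H]^N$ which satisfy each inequality \eqref{leading} wherever it fits inside the word. The \emph{pressure} of the system is
\begin{equation}\label{pressure}
f(\beta)=\sup_H\ \lim_{N\to\infty}\frac1N\log Z_{N,H}(\beta).
\end{equation}
Each inner limit is the logarithm of the Perron eigenvalue of a finite matrix. We write $f^+=\max(f,0)$.

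\subsection{New results}
The first theorem has no hypotheses on the system.

\begin{theorem}\label{thm:growth}
Let $\C$ be defined by any system.
\begin{enumerate}
\item If $\rho<1$ and $a=\log(1/\rho)$, then
\[
\log|\C_n|=\frac{(\log n-r\log\log n)^2}{2a}+O(\log n).
\]
Moreover, a uniformly random $\la\in\C_n$ has a triangular logarithmic shape:
\[
\sup_{t>0}\left|\frac{\log\bigl(1+\la_{\lceil t\log n\rceil}\bigr)}{\log n}-(1-at)_+\right|\longrightarrow0\quad\text{in probability.}
\]
\item If $\rho=1$, then $\log|\C_n|=\Theta\bigl(n^{1/(r+1)}\bigr)$.
\end{enumerate}
\end{theorem}

Our main result finds the constant and the shape in the second case.

\begin{theorem}\label{thm:main}
Suppose that $\rho=1$, that the system is tame, and that no $Q_k$ has a positive root. Put
\[
A=\int_0^\infty f^+\Bigl(\frac{y^r}{r!}\Bigr)\,dy,\qquad \kappa=(A/r)^{r/(r+1)},\qquad \phi=-(f^+)'.
\]
Then $0<A<\infty$, we have $\log|\C_n|\sim(r+1)\,\kappa\,n^{1/(r+1)}$, and $\C$ has the limit shape
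\begin{equation}\label{shape}
\Lambda(t)=\int_t^\infty\frac{(y-t)^{r-1}}{(r-1)!}\ \phi\Bigl(\frac{\kappa y^r}{r!}\Bigr)\,dy .
\end{equation}
The function $\Lambda$ is real-analytic wherever it is positive.
\end{theorem}

The classes in \cite[\S5 and \S8]{DP} are the cases in which all $Q_k$ equal $1$. Here is a large family in which the hypotheses are automatic. A \emph{convexity inequality} is one of the form
\[
\la_{i+k}+b\ \le\ \sum_j w_j\la_{i+j},\qquad w_j\ge0,\quad w_0>0,\quad \sum_j w_j=1,\quad \sum_j jw_j=k\ge1 .
\]

\begin{cor}\label{cor:convex}
The conclusions of Theorem~\ref{thm:main} hold, with $r=2$, for the partitions satisfying any nonempty finite list of convexity inequalities.
\end{cor}

If some $Q_k$ has a root in $(1,\infty)$, the sequence $d$ may pass irreversibly through several \emph{phases}. The constant $A$ is then the value of a variational problem.

\begin{theorem}\label{thm:phases}
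Suppose that $\rho=1$ and that $Q_1,\dots,Q_K$ have no common zero on the unit circle. Then $\log|\C_n|\sim(r+1)\,\kappa\,n^{1/(r+1)}$, where $\kappa=(A_1/r)^{r/(r+1)}>0$ and $A_1$ is defined in \eqref{variational}. Moreover, for every $t_0>0$ there is a finite set $\mathcal L$ of continuous, piecewise real-analytic functions on $[t_0,\infty)$ with the following property. For each $\eps>0$ there is $c>0$ such that, for large $n$,
\[
\mathbb P\Bigl(\,\min_{\Lambda\in\mathcal L}\ \sup_{t\ge t_0}\bigl|\widehat\la(t)-\Lambda(t)\bigr|>\eps\Bigr)\le e^{-cL}.
\]
\end{theorem}

\begin{cor}\label{cor:three}
The conclusions of Theorem~\ref{thm:main} hold for every system with $\rho=1$ whose polynomials have degree at most~$2$.
\end{cor}

Together with Theorem~\ref{thm:growth}, this settles all systems on three consecutive parts. For longer systems two questions remain, and we state them in \S\ref{open:wild} and \S\ref{open:ties}.

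\subsection{Contents of the paper}
Section~\ref{sec:examples} gives examples. Section~\ref{sec:basic} collects the basic tools, and Section~\ref{sec:growth} proves Theorem~\ref{thm:growth}. Phases are introduced in Section~\ref{sec:phases}, and Section~\ref{sec:transfer} relates them to counts of partitions. The remaining results are proved in Section~\ref{sec:proofs}. We close with remarks in Section~\ref{sec:final}.

\section{Three motivating examples}\label{sec:examples}

\subsection{Convexity with a step}
Let $2\la_{i+k}\le\la_i+\la_{i+2k}$. Here $P=(1-z^k)^2$ and $G=(1+z+\dots+z^{k-1})^2$. By Lemma~\ref{lem:prouhet} we may divide out $G$, which gives $f(\beta)=-\log(1-e^{-\beta/k^2})$. Hence
\[
\kappa=\tfrac12\,\pi^{1/3}\bigl(k\,\zeta(3/2)\bigr)^{2/3},\qquad
\Lambda(t)=\frac1{k^2}\int_t^\infty\frac{y-t}{e^{\kappa y^2/(2k^2)}-1}\,dy .
\]
For $k=1$ this is the shape of convex partitions found in \cite[\S2.3]{DP}.

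\subsection{An uneven convexity inequality}
Let $3\la_{i+1}\le2\la_i+\la_{i+3}$, so that $P=(1-z)^2(2+z)$. The linear bijections of \cite{CS,DP} take the numbers $P(E)\la_i$ as free multiplicities. That fails here, since on $\Z^\ell$ these numbers fill only a sublattice of index $2^\ell$. Still, Corollary~\ref{cor:convex} applies. The pressure counts integer words with $2d_i+d_{i+1}\ge0$, whose letters may be negative.

\subsection{Weighted means}
Let $\la_{i+1}\le w\la_i+(1-w)\la_{i+2}$ with $0<w<1$, so that $P=(1-z)(w-(1-w)z)$. Then $\log|\C_n|$ has order $\log^2n$ for $w<\frac12$, order $n^{1/3}$ for $w=\frac12$, and order $n^{1/2}$ for $w>\frac12$.

For $w=\frac23$ we have $d_{i+1}\le2d_i$, so a zero is followed only by zeros. By inclusion--exclusion, the words with positive letters, counted with weight $z^Ne^{-\beta\sum d_i}$, have generating function $1/\Theta$, where
\[
\Theta(z,\beta)=\sum_{k\ge0}(-z)^k\prod_{j=1}^k\frac1{e^{(2^j-1)\beta}-1}
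\]
(cf.~\cite{FP}). Words with bounded $d_1$ carry a fixed share of the weight. Prefixing $1,2,4,\dots$ and appending $1$ turns them into words which begin and end with $1$ and can be freely concatenated. So truncation at $H\to\infty$ loses nothing in \eqref{pressure}. By Corollary~\ref{cor:three}, as long as $\Lambda(t)>0$, the number $e^{-\kappa\Lambda(t)}$ is the least positive zero of $\Theta(\,\cdot\,,\kappa t)$.

\section{Notation and basic results}\label{sec:basic}

\subsection{Notation}
The letters $c,C$ denote positive constants which depend on the system and may change between occurrences. Put
\[
w_i=i^{r-1}\rho^{-i}\ \text{ if }\rho<1,\qquad w_i=i^r\ \text{ if }\rho=1 .
\]
The class $\C$ is closed under deleting the first part. It is also closed under increasing the first part, since $p_0>0$. In particular, $|\C_n|$ is nondecreasing for $n\ge1$.

\subsection{Positive polynomials}
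We use P\'olya's theorem \cite[Theorem~56]{HLP}: if a real form $F(u,v)$ is positive for all $u,v\ge0$ with $u+v>0$, then all coefficients of $(u+v)^MF$ are positive for all large $M$. It has two consequences, valid for all large $M$.
\begin{itemize}
\item[(P1)] If $R>0$ on $[0,\infty)$, then $(1+z)^MR$ has positive coefficients in all degrees up to $M+\deg R$.
\item[(P2)] If $Q>0$ on $[0,\tau]$, then $(1-z/\tau)^{-M}Q$ has nonnegative Taylor coefficients.
\end{itemize}
For (P2), write $Q=\sum_{j\le M}c_j(z/\tau)^j(1-z/\tau)^{M-j}$ with $c_j>0$.

Factor each polynomial of the system as $P=(1-z/\rho)^{r_P}Q_P$ with $Q_P(\rho)\ne0$. All $Q_P$ are positive on $[0,\tau]$ for some $\tau>\rho$. For a large fixed $M$, put
\[
u(z)=(1-z/\tau)^{-M},\qquad \sum_{j\ge0}g_jz^j=(1-z/\rho)^{-r}u(z).
\]
Then $g_0=1$ and $0\le g_j\le C(j+1)^{r-1}\rho^{-j}$.

\begin{lemma}\label{lem:round}
There is a constant $\theta_*\geq1$ such that, for all reals $\theta_1,\dots,\theta_\ell\ge\theta_*$, the sequence
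\[
\la_i=\Bigl\lfloor\sum_{k=i}^\ell\theta_kg_{k-i}\Bigr\rfloor
\]
is a partition in $\C$ with $\ell$ parts. It satisfies $|\la|\le C\sum\theta_kw_k$, and $P(E)\la_i\ge b+1$ for each inequality and each $i\le\ell$. As $\theta$ ranges over a set of volume $V$, at least $V$ different partitions arise.
\end{lemma}

\begin{proof}
By (P2), the series $P(z)\sum g_jz^j$ has nonnegative coefficients. So before rounding, the left side of \eqref{system} is at least $P(0)\theta_i$. Rounding changes it by a bounded amount. The bound on $|\la|$ follows from the bound on $g_j$. The map from $\theta$ to the unrounded sequence is unitriangular, so each $\la$ comes from a set of volume at most~$1$.
\end{proof}

\subsection{Slacks}
Let $P$ be a leading polynomial, let $\la\in\C$, and put $s_i=P(E)\la_i\ge0$. Then
\begin{equation}\label{laurent}
P(z)\sum_{i\ge1}\la_iz^{-i}=\sum_{i\ge1}s_iz^{-i}+B(z),
\end{equation}
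where $B$ is a polynomial of degree less than $\deg P$ with coefficients $O(\la_1)$. If $\rho<1$, differentiate $r-1$ times at $z=\rho$, where the left side vanishes to order $r$. This gives
\begin{equation}\label{slack1}
\sum_i w_is_i\le C\la_1 .
\end{equation}
If $\rho=1$, differentiate $r$ times at $z=1$ to get
\begin{equation}\label{slack2}
\sum_i\binom{i+r-1}{r}s_i=Q_P(1)\,|\la|+O(\la_1).
\end{equation}
Given $\la_{i+1},\la_{i+2},\dots$, the slack $s_i$ runs over part of a nonnegative arithmetic progression with difference $P(0)$. Hence for any $\beta_i>0$,
\begin{equation}\label{crude}
\sum_{\la\in\C,\ \ell(\la)\le\ell}e^{-\sum\beta_is_i}\ \le\ \prod_{i\le\ell}\bigl(1-e^{-P(0)\beta_i}\bigr)^{-1}.
\end{equation}

\section{The order of growth}\label{sec:growth}

\subsection{Proof of Theorem~\ref{thm:growth} for $\rho=1$}
Take $\beta_i=(i/L)^r$. On $\C_n$ we have $\sum\beta_is_i\le CL$ by \eqref{slack2}, and the logarithm of the product in \eqref{crude} is $O(L)$. So $\log|\C_n|\le CL$.

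Conversely, apply Lemma~\ref{lem:round} with $\ell=\lfloor cL\rfloor$ and $\theta_k\in[\theta_*,\theta_*+2]$. For small $c$ we get $2^\ell$ partitions of size at most $n$. By monotonicity, $|\C_n|\ge2^\ell/n$.\qed

\subsection{Proof of Theorem~\ref{thm:growth} for $\rho<1$}
Since $s_\ell\ge P(0)$, applying \eqref{slack1} to $(\la_i,\la_{i+1},\dots)$ gives
\begin{equation}\label{length}
\log\la_i\ge a(\ell-i)-C\qquad(1\le i\le\ell).
\end{equation}
In particular, $\ell\le a^{-1}\log n+C$ on $\C_n$. Put $\ell_0=(\log n-r\log\log n)/a$ and $\beta_i=w_i(\log n)/n$. Then
\[
\log(1/\beta_i)=a(\ell_0-i)+(r-1)\log\frac{\log n}{i},
\]
and the absolute values of the last term sum to $O(\log n)$ over $i\le C\log n$. By \eqref{slack1}, we have $\sum\beta_is_i\le C\log n$ on $\C_n$. Use \eqref{crude} and the bound $-\log(1-e^{-x})\le\log^+(1/x)+1$. For $\ell\le C\log n$, the number of $\la\in\C_n$ with at most $\ell$ parts is at most
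\begin{equation}\label{short}
\exp\Bigl(\tfrac a2\,\ell_0^2-\tfrac a2\,(\ell_0-\ell)_+^2+O(\log n)\Bigr).
\end{equation}

For the lower bound, apply Lemma~\ref{lem:round} with $\ell=\lfloor\ell_0\rfloor$ and $\theta_k\in[\theta_*,\theta_*+c/\beta_k]$. We have $\sum_{k\le\ell}w_k=O(n/\log n)$, so for small $c$ all resulting sizes are at most $n$. The box has volume $\exp(\frac a2\ell_0^2+O(\log n))$, and passing to size exactly $n$ costs a factor of at most $n$. This proves the formula for $\log|\C_n|$.

By \eqref{short}, with probability tending to $1$ we have $\ell(\la)\ge\ell_0-C\sqrt{\log n}$. Then \eqref{length} gives the lower bound for the shape. For the upper bound, take $\rho'\in(\rho,1)$ such that $P$ has no zeros on the circle $|z|=\rho'$. By \eqref{laurent} and \eqref{slack1}, the sum $\sum\la_iz^{-i}$ is $O(n)$ on this circle. Cauchy's estimate gives $\la_i\le C_{\rho'}\,n\,(\rho')^i$, and $\rho'$ may be taken arbitrarily close to $\rho$.\qed

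\section{Phases and their pressures}\label{sec:phases}

From now on $\rho=1$.

\subsection{Mass}
Put $\overline Q=\frac1K\sum_kQ_k/Q_k(1)$, so that $\overline Q(1)=1$. The \emph{mass} of $\la$ at $i$ is $\sigma_i=\overline Q(E)d_i$. For $\la\in\C$, it is nonnegative and bounds every leading slack up to a constant factor. Applying \eqref{slack2} to tails of $\la$ gives
\begin{equation}\label{area}
\sum_{i>j}\binom{i-j+r-1}{r}\sigma_i=\sum_{i>j}\la_i+O(\la_{j+1}),\qquad\sum_ii^r\sigma_i\le C|\la| .
\end{equation}
For $\la\in\C_n$ define
\[
\mu_\la(v)=\frac1L\sum_{i>L^{2/3}}v(i/L)\,\sigma_i,\qquad\psi_t(y)=\frac{(y-t)_+^r}{r!}.
\]
Then, uniformly over $\C_n$ and for fixed $t>0$,
\begin{equation}\label{mu}
\mu_\la(\psi_0)\le1+o(1),\qquad\mu_\la(\psi_t)=\int_t^\infty\widehat\la(y)\,dy+o(1).
\end{equation}
Both claims follow from \eqref{area} and $\la_j\le n/j$. For the first take $j=\lfloor L^{1/3}\rfloor$: the binomial is at least $(1-o(1))\,i^r/r!$ for $i>L^{2/3}$. For the second take $j=\lfloor tL\rfloor$: the binomial is $L^r\psi_t(i/L)+O_t(i^r/L)$.

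Once enough mass has accumulated, only the leading inequalities matter.

\begin{lemma}\label{lem:lower}
There are $m$ and $C_0$ with the following property. Let $\la$ be a finitely supported integer sequence with $\sigma_j\ge0$ for all $j\ge i$. If
\[
\sum_{j\ge i}\sigma_j\ge C_0\Bigl(1+\max_{0\le h<m}|d_{i+h}|\Bigr),
\]
then all non-leading inequalities hold at $i$.
\end{lemma}

\begin{proof}
Let $r_P<r$. Since $\overline Q(1)\ne0$, we can write $P=U\overline Q+V(1-z)^r$ with polynomials $U,V$ and $\deg U<r$. Then
\[
P(E)\la_i=\sum_{h\ge0}\pi_h\,\sigma_{i+h}+V(E)d_i,\qquad\text{where}\quad\sum_h\pi_hz^h=\frac{U(z)}{(1-z)^r}.
\]
The last function has a pole at $1$ with leading term $Q_P(1)(1-z)^{r_P-r}$. So $\pi_h$ is a polynomial in $h$ with positive leading coefficient, and $\pi_h\ge c$ for $h\ge h_0$. The terms with $h<h_0$, and $V(E)d_i$, involve only boundedly many of $d_i,d_{i+1},\dots$.
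\end{proof}

We fix such an $m$, at least as large as the degree of every polynomial in the system.

\subsection{The graph of a system}
Let $G$ be a product of cyclotomic polynomials dividing every $Q_k$, and put $R_k=Q_k/G$. Thus $G$ is monic, $G(0)=1$ and $G(1)>0$. We will use both $G=1$ and the $G$ in the definition of tameness.

The directed graph $\Gamma_G$ has vertex set $\Z^m$, with the maximum norm. It has an edge with \emph{label} $e_0$ from $(e_1,\dots,e_m)$ to $(e_0,\dots,e_{m-1})$ whenever $R_k(E)e_0\ge b_k$ for all $k$. The \emph{mass} of this edge is $(\overline Q/G)(E)\,e_0\ge0$. The mass of a closed walk is the sum of its labels divided by $G(1)$.

For $\la\in\C$, put $e=G(E)d$ and $x_i=(e_i,\dots,e_{i+m-1})$. Then
\[
0=x_{\ell+1}\to x_\ell\to\dots\to x_1
\]
is a walk in $\Gamma_G$ with edge masses $\sigma_\ell,\dots,\sigma_1$, and it determines $\la$.

Given $\beta>0$, the \emph{weight} of a walk is $e^{-\beta\cdot\text{mass}}$. As in \eqref{crude}, the edges leaving any vertex have total weight at most $e^{\bar f(\beta)}$, where
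\[
\bar f(\beta)=-\log\bigl(1-e^{-\overline Q(0)\beta}\bigr).
\]
Note that $\bar f(cy^r)$ is integrable on $(0,\infty)$. Let $Z_N(x,x';\beta)$ be the total weight of the walks of length $N$ from $x$ to $x'$.

A \emph{phase} is a strongly connected component $X$ which contains a cycle. Its \emph{pressure} is
\[
f_X(\beta)=\sup_N\frac1N\log Z_N(x,x;\beta),\qquad x\in X .
\]
Since $Z_N(x,x;\beta)$ is supermultiplicative in $N$, this does not depend on $x$. The function $f_X$ is finite, convex, nonincreasing, and at most $\bar f$. Appending a fixed walk from $x'$ to $x$ shows that
\begin{equation}\label{twopoint}
Z_N(x,x';\beta)\le C_{x,x'}\,e^{Nf_X(\beta)}\qquad(x,x'\in X),
\end{equation}
uniformly for $\beta$ in a compact subset of $(0,\infty)$.

By the Perron--Frobenius theorem, $\sup_Xf_X$ is the supremum over $H$ of the exponential growth rate of the weight of walks confined to $[-H,H]^m$. For $G=1$ this is the function $f$ in \eqref{pressure}.

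A vertex $x$ is \emph{accessible} if there are $\la\in\C$ with $x_1=x$ and arbitrarily large total mass. A phase is accessible if it contains such a vertex.

\begin{lemma}\label{lem:access}
Each $\Gamma_G$ has an accessible phase. If $x$ is accessible in $\Gamma_1$ and $H$ is given, then there is $\la\in\C$ with $x_1=x$ which every walk from $x$ inside $[-H,H]^m$ extends to a member of $\C$. In particular, every vertex of $\Gamma_1$ reachable from $x$ is accessible.
\end{lemma}

\begin{proof}
Take all $\theta_k=\theta_*$ in Lemma~\ref{lem:round}. Then $|d_i|\le\theta_*u(1)+2^r$ and $\sigma_i\ge c$ for $i\le\ell$. So the walk stays in a fixed finite set, and visits only accessible vertices after boundedly many steps. For large $\ell$, one of them repeats. The second claim follows from Lemma~\ref{lem:lower}, on choosing $\la$ of total mass at least $C_0(1+H)$.
\end{proof}

\subsection{Consequences of tameness}
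In this subsection, $R_1,\dots,R_K$ have no common zero on the unit circle. The functions
\[
S_k(z)=R_k(1/z)\Big/\sum_jR_j(z)R_j(1/z)
\]
are analytic near the circle, so their Laurent coefficients decay exponentially. Since $\sum S_kR_k=1$, there is $\gamma<1$ such that every bounded sequence $(e_i)_{i\in\Z}$ satisfies
\begin{equation}\label{hyperbolic}
|e_i|\le C\sum_k\sum_{j\in\Z}\gamma^{|i-j|}\,\bigl|R_k(E)e_j\bigr| .
\end{equation}
For the periodic sequence of labels of a closed walk, this gives
\begin{equation}\label{closed}
\text{sum of the norms of the vertices}\ \le\ C\cdot\text{mass}.
\end{equation}
For $\la\in\C_n$, extend $e$ by zero to $i\le0$. This adds boundedly many terms of size $O(n)$ near $j=0$ in \eqref{hyperbolic}. With \eqref{area}, we get for fixed $\tau>0$ and large $n$
\begin{equation}\label{tight}
\sum_{i\ge\tau L}|x_i|\le C\tau^{-r}L .
\end{equation}

\begin{lemma}\label{lem:finite}
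For each $\beta>0$, only finitely many phases have $f_X(\beta)>0$. For large $\beta$, such a phase contains the vertex~$0$.
\end{lemma}

\begin{proof}
The walks of length $N$ from a given vertex which have mass greater than $\alpha N$ have total weight at most
\begin{equation}\label{heavy}
\exp\bigl(N(\bar f(\beta/2)-\alpha\beta/2)\bigr).
\end{equation}
This equals $1$ for $\alpha=2\bar f(\beta/2)/\beta$. So if $f_X(\beta)>0$, then $X$ has a closed walk of some length $N$ and mass at most $\alpha N$. By \eqref{closed}, it contains a vertex of norm at most $C\alpha$. Finally, $\alpha\to0$ as $\beta\to\infty$.
\end{proof}

\begin{lemma}\label{lem:analytic}
Each $f_X$ is real-analytic on $(0,\infty)$.
\end{lemma}

\begin{proof}
Fix $\beta$ and $x\in X$. Let $I_N(\beta)$ be the weight of the closed walks of length $N$ at $x$ with no intermediate visit to $x$. We claim that
\begin{equation}\label{gap}
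\limsup_N\ N^{-1}\log I_N(\beta)<f_X(\beta).
\end{equation}
By \eqref{heavy}, we may discard the walks of mass greater than $\alpha N$, for a large constant $\alpha$. Let $I_N'$ be the remaining weight. By \eqref{closed}, each remaining walk spends at least half its time in a fixed finite set $W\subset X$.

For each vertex of $W$, fix a closed walk from it which passes through $x$. Let $N_0$ bound the lengths of these detours. Insert them at any $k=\lfloor\eps N\rfloor$ of the visits to $W$. The result is a closed walk at $x$ of length at most $N+N_0k$, and its weight has changed by a factor of at least $c^k$.

The new walk visits $x$ at most $N_0k+2$ times, and every detour starts within $N_0$ steps of such a visit. So the new walk arises in at most $C^{k+1}$ ways. Therefore
\[
\binom{\lceil N/2\rceil}{k}I'_N\le C^{k+1}e^{Nf_X(\beta)},
\]
with $C$ independent of $\eps$ and $N$. The binomial is at least $(2\eps)^{-k}$, so a small $\eps$ gives \eqref{gap}.

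Put $I(z,\beta)=\sum I_N(\beta)z^N$. The series $1+\sum_{N\ge1} Z_N(x,x;\beta)z^N=1/(1-I)$ has radius of convergence $e^{-f_X(\beta)}$. By \eqref{gap}, this forces $I(e^{-f_X(\beta)},\beta)=1$. Each $I_N$ is log-convex in $\beta$ and at most $e^{N\bar f}$. So \eqref{gap} also shows that $I$ is analytic in a complex neighbourhood of this point. As $\partial_zI>0$ there, the implicit function theorem applies.
\end{proof}

\subsection{Systems with one phase}
In this subsection, no $Q_k$ has a positive root.

\begin{lemma}\label{lem:one}
Each $\Gamma_G$ has exactly one phase.
\end{lemma}

\begin{proof}
A phase exists by Lemma~\ref{lem:access}. Let $x$ be any vertex and let $x'$ lie on a cycle. Form a word from the letters of $x$, then the coefficients of $T(1+z)^M$, then the letters of $x'$, all in the order in which a walk reads them. Here $M$ is given by (P1) for all $R_k$, and $T$ is a large integer.

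Consider the $k$-th inequality at a position after $x$. If its window meets the middle piece, then its left side is a positive multiple of $T$ plus a bounded term. Otherwise the window lies inside $x'$, and the inequality holds because $x'$ is on a cycle. So the word is a walk from $x$ to~$x'$.
\end{proof}

\begin{lemma}\label{lem:prouhet}
The phase of $\Gamma_G$ has pressure $f$, for every $G$.
\end{lemma}

\begin{proof}
Denote this pressure by $f_G$. The map $d\mapsto G(E)d$ takes walks of $\Gamma_1$ inside $[-H,H]^m$ to walks of $\Gamma_G$ inside $[-CH,CH]^m$, shorter by a bounded amount. It is boundedly many-to-one, and changes weights by a bounded factor. So $f\le f_G$.

For the converse, choose $p\ge2$ and $\nu$ such that $G$ divides $(1+z+\dots+z^{p-1})^\nu$. Let $h$ be a multiple of $G(1)$, so large that $x=(h,\dots,h)$ carries a loop in $\Gamma_G$. Encode a closed walk at $x$ whose labels, in order, are $y_0,y_1,\dots$ by the polynomial $\sum(y_j-h)z^j$.

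Fix a finite set of closed walks at $x$ of length $N$, with total weight $Z$, and form all concatenations of $q$ of them. The remainder of $z^j$ modulo $G$ has integer coefficients of size $j^{O(1)}$. So the concatenations fall into $q^{O(1)}$ classes modulo $G$, and some class $\mathcal W$ has weight at least $Z^q/q^{O(1)}$.

Choose $N_1\in[qN,qN+p)$ with $N_1\equiv1\pmod p$, and put $N_{j+1}=pN_j+1$. The polynomial
\[
\Pi(z)=\prod_{j=1}^\nu\bigl(1+z^{N_j}+\dots+z^{(p-1)N_j}\bigr)
\]
is divisible by $G$, since each factor vanishes at all $p$-th roots of unity other than $1$. It is a sum of $p^\nu$ monomials whose exponents differ pairwise by at least $N_1$, and $\deg\Pi+N_1=p^\nu qN+O(1)$.

Start an arbitrary member of $\mathcal W$ at each of these exponents, and fill the $O(1)$ remaining positions with loops. The polynomial of the resulting closed walk is congruent to a multiple of $\Pi$. It therefore equals $GD$ for some $D=\sum D_jz^j\in\Z[z]$.

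Since $Q_kD=R_kGD$, the labels $h/G(1)+D_j$, padded with $O(1)$ constant labels, form a closed walk in $\Gamma_1$ at the constant vertex $h/G(1)$. Its mass is the same up to $O(1)$, and different choices give different walks. Hence
\[
f(\beta)\ge\frac{p^\nu\bigl(q\log Z-O(\log q)\bigr)}{p^\nu qN+O(1)} .
\]
Let $q\to\infty$, and then take the supremum over the finite sets and over~$N$.
\end{proof}

\section{Transfer theorems}\label{sec:transfer}

\subsection{Itineraries}
An \emph{itinerary} $\I$ in $\Gamma_G$ is a step function $y\mapsto X(y)$ from $(0,\infty)$ to the accessible phases. It has finitely many steps, and $X(y)$ must be reachable from $X(y')$ whenever $y<y'$. A \emph{profile} is a continuous increasing function $v$ on $[0,\infty)$ with $v(y)\ge cy^r$ for some $c>0$. Define
\begin{equation}\label{variational}
F(\I,v)=\int_0^\infty f^+_{X(y)}\bigl(v(y)\bigr)\,dy,\qquad A_G=\sup_\I F(\I,\psi_0).
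\end{equation}
The number $A_G$ is finite, since $f_X\le\bar f$. By rescaling $y$,
\begin{equation}\label{scaling}
\sup_\I F(\I,\kappa\psi_0)=A_G\,\kappa^{-1/r}\qquad\text{for all }\kappa>0 .
\end{equation}

\subsection{From partitions to itineraries}

\begin{prop}\label{prop:upper}
Suppose $R_1,\dots,R_K$ have no common zero on the unit circle. Let $\mathcal V$ be a finite set of profiles, and let $\delta>0$. For large $n$, the set $\C_n$ can be split into at most $e^{\delta L}$ classes $\omega$, each with an itinerary $\I_\omega$ in $\Gamma_G$, such that
\[
\sum_{\la\in\omega}e^{-L\mu_\la(v)}\le e^{L(F(\I_\omega,v)+\delta)}\qquad\text{for all }v\in\mathcal V .
\]
\end{prop}

\begin{proof}
We will choose $\tau\in(0,1)$ small, then $H$ large, then $N$ large. A vertex is \emph{small} if its norm is at most $H$.

\smallskip\noindent\emph{The classes.}
Given a residue modulo $N$, the \emph{checkpoints} of $\la$ are the indices $i$ in that residue class with $\tau L\le i\le\min(L/\tau,\ell+1)$. By \eqref{tight} and averaging, some residue has at most $C\tau^{-r}L/(HN)$ checkpoints at which $x_i$ is not small. Choose such a residue for each $\la$.

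The class of $\la$ records $\ell$, this residue, and for each checkpoint either the small vertex $x_i$ or the fact that $x_i$ is not small. The number of classes is at most
\[
nN\bigl((2H+1)^m+1\bigr)^{L/(\tau N)+1},
\]
which is at most $e^{\delta L}$ if $N$, and then $n$, are large.

\smallskip\noindent\emph{The tail.}
Fix a nonempty class. Let $i_*$ be the least checkpoint carrying a small inaccessible vertex, or $\ell+1$ if there is none. The tail $(\la_{i_*},\la_{i_*+1},\dots)$ has total mass bounded in terms of $H$. Given the later parts, each unit by which $\la_i$ exceeds the least value with $\sigma_i\ge0$ adds $\overline Q(0)$ to the mass. So there are only $n^{O(1)}$ possible tails.

\smallskip\noindent\emph{The blocks.}
A \emph{block} is an interval $[i,i+N)$ between consecutive checkpoints, with $i+N<i_*$. It is \emph{good} if $x_i$ and $x_{i+N}$ are small and lie in a common phase. That phase is then accessible.

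If both ends are small but the block is not good, the walk never returns to $x_{i+N}$. This happens at most $(2H+1)^m$ times. So all but $2C\tau^{-r}L/H+O(1)$ of the indices $i<i_*$ in $[\tau L,L/\tau]$ lie in good blocks.

Now sum over the labels, from index $i_*-1$ downwards. By \eqref{twopoint}, a good block $[i,i+N)$ in the phase $X$ contributes a factor of at most $C'\exp(Nf_X(v(i/L)))$, where $C'$ depends on $\tau,H,\mathcal V$ but not on $N$. Every other index $i>L^{2/3}$ contributes at most $\exp\bar f(v(i/L))$. The first $L^{2/3}$ parts can be chosen in $e^{o(L)}$ ways.

Let the good blocks start at $i_1<\dots<i_q$, with phases $X_1,\dots,X_q$. We have shown that $L^{-1}\log\sum_{\la\in\omega}e^{-L\mu_\la(v)}$ is at most
\[
\frac NL\sum_{p=1}^qf_{X_p}\bigl(v(i_p/L)\bigr)+\Bigl(\int_0^\tau+\int_{1/\tau}^\infty\Bigr)\bar f(v(y))\,dy+\frac{2C\bar f(v(\tau))}{\tau^rH}+\frac{\log C'}{\tau N}+o(1).
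\]
With our order of choices, the terms after the sum total less than $\delta$.

\smallskip\noindent\emph{The itinerary.}
Let $\I_\omega$ equal $X_p$ on $((p-1)N/L,\,pN/L]$, and $X_q$ beyond $qN/L$. If $q=0$, take any itinerary. For large $n$ we have $i_p\ge pN$. Since $v$ increases and the pressures do not, the sum above is at most $F(\I_\omega,v)$.
\end{proof}

\subsection{From itineraries to partitions}

\begin{prop}\label{prop:lower}
For every system with $\rho=1$, as the real parameter $T$ tends to infinity,
\[
\liminf\ \frac1T\log\sum_{\la\in\C}e^{-|\la|/T^r}\ \ge\ A_1 .
\]
\end{prop}

\begin{proof}
We may assume $A_1>0$. Fix an itinerary $\I$ in $\Gamma_1$ and $\delta>0$. Approximate the integral in \eqref{variational} by a lower Riemann sum. This gives finitely many disjoint bounded intervals $J$, on each of which $\I$ is a constant phase $X_J$, such that
\[
\sum_J|J|\,f_{X_J}(\beta_J)\ge F(\I,\psi_0)-\delta,\qquad\beta_J=\psi_0(\sup J).
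\]
For each $J$, choose a vertex of $X_J$ and a finite set $\mathcal W_J$ of closed walks at it, of a common length $N_J$. Choose them so that their weight $Z_J$ at $\beta_J$ satisfies
\[
\sum_J\frac{|J|}{N_J}\log Z_J\ge F(\I,\psi_0)-2\delta .
\]
Fix connecting walks between consecutive chosen vertices, going from right to left. All these walks lie in some cube $[-H,H]^m$. Lemma~\ref{lem:access} provides a fixed partition, ending at the vertex of the rightmost interval, which we may extend freely inside this cube.

Extend it by $\lfloor T|J|/N_J\rfloor$ arbitrary members of $\mathcal W_J$ for each $J$, from right to left, using the connecting walks in between. Different choices give different $\la\in\C$.

The edges chosen for $J$ have indices at most $T\sup J+O(1)$. The differences $d_i$ are bounded and $\ell=O(T)$, so the total mass is $O(T)$ and $\la_1=O(T^r)$. By \eqref{area},
\[
|\la|/T^r\le\sum_J\beta_J\cdot(\text{mass of the walks chosen for }J)+O(1).
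\]
Hence the sum in the statement is at least $c\prod_JZ_J^{\lfloor T|J|/N_J\rfloor}$.
\end{proof}

\section{Equivalence of ensembles}\label{sec:proofs}

In \S\S\ref{constant}--\ref{optimal} we assume that the system is tame, with cyclotomic factor $G$, and that $A_G=A_1$. We call this common value $A$.

\subsection{The growth constant}\label{constant}
By Proposition~\ref{prop:upper}, \eqref{mu} and \eqref{scaling}, for every $\kappa>0$,
\[
\log|\C_n|\le\bigl(\kappa+A\kappa^{-1/r}+o(1)\bigr)L .
\]
Theorem~\ref{thm:growth} then forces $A>0$. From now on let $\kappa=(A/r)^{r/(r+1)}$. Then $A\kappa^{-1/r}=r\kappa$, and the bound becomes $((r+1)\kappa+o(1))L$.

The reverse inequality is a standard Tauberian step. The function $(r+1)\kappa\,\xi^{1/(r+1)}-\xi$ has its unique maximum at $\xi_0=A/r$, with value $A$. By the upper bound, the terms of $\sum_k|\C_k|e^{-k/T^r}$ with $|k-\xi_0T^{r+1}|>\eps\xi_0T^{r+1}$ total at most $e^{(A-c_\eps)T}$.

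By Proposition~\ref{prop:lower}, some other $k$ has $\log|\C_k|\ge(A+(1-\eps)\xi_0-o(1))T$. Choose $T$ with $(1+\eps)\xi_0T^{r+1}=n$, so that $|\C_n|\ge|\C_k|$, and let $\eps\to0$. We obtain
\begin{equation}\label{count}
\log|\C_n|\sim(r+1)\kappa L .
\end{equation}

\subsection{Concentration}\label{concentration}
Fix $t_0>0$ and put $v_0=\kappa\psi_0$. For an itinerary $\I$ in $\Gamma_G$, define
\[
g_\I(y)=f^+_{X(y)}(v_0(y)),\qquad
a_\I(t)=-\int_t^\infty\psi_t(y)\,\bigl(f^+_{X(y)}\bigr)'(v_0(y))\,dy .
\]
Let $\mathcal F$ be the set of accessible phases with $f_X(v_0(t_0)/2)>0$. It is finite by Lemma~\ref{lem:finite}.

For $t\ge t_0$ and $|\eta|\le\kappa/2$, the function $v_0+\eta\psi_t$ is a profile. It equals $v_0$ on $[0,t]$, and only phases in $\mathcal F$ contribute to $F(\I,v_0+\eta\psi_t)$ beyond $t$. Their pressures are convex, so dominated convergence gives
\begin{equation}\label{derivative}
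F(\I,v_0+\eta\psi_t)=F(\I,v_0)-\eta\,a_\I(t)+o(\eta),
\end{equation}
uniformly in $\I$.

\begin{lemma}\label{lem:chernoff}
Let $\eps,\delta>0$, and let $t$ range over a finite subset of $[t_0,\infty)$. For all but a proportion $e^{-cL}$ of $\la\in\C_n$, there is an itinerary $\I$ with
\[
F(\I,v_0)\ge r\kappa-3\delta\qquad\text{and}\qquad\Bigl|\int_t^\infty\widehat\la-a_\I(t)\Bigr|\le2\eps\quad\text{for each such }t .
\]
\end{lemma}

\begin{proof}
Choose $\eta>0$ so that the error in \eqref{derivative} at $\pm\eta$ is at most $\eta\eps/2$. We may assume $\delta<\eta\eps/8$. Apply Proposition~\ref{prop:upper} to the profiles $v_0$ and $v_0\pm\eta\psi_t$.

Since $\mu_\la(v_0)\le\kappa+o(1)$, the classes with $F(\I_\omega,v_0)<r\kappa-3\delta$ contain at most $e^{((r+1)\kappa-\delta+o(1))L}$ partitions in total.

If $\la\in\omega$ and $\mu_\la(\psi_t)<a_{\I_\omega}(t)-\eps$, then
\[
\mu_\la(v_0+\eta\psi_t)\le\kappa+\eta\bigl(a_{\I_\omega}(t)-\eps\bigr)+o(1).
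\]
By \eqref{derivative} and $F(\I_\omega,v_0)\le r\kappa$, the number of such $\la$ over all classes is at most
\[
\exp\bigl(((r+1)\kappa+2\delta-\eta\eps/2+o(1))L\bigr).
\]
Deviations in the other direction are bounded in the same way, using $-\eta$. Now compare with \eqref{count} and use \eqref{mu}.
\end{proof}

\subsection{Optimal itineraries}\label{optimal}
Take any sequence of itineraries with $F(\I,v_0)\to r\kappa$. In an itinerary, each phase occupies an interval. Pass to a subsequence along which the part of this interval in $[t_0,\infty)$ converges, for each $X\in\mathcal F$.

Then $g_\I$ converges almost everywhere on $[t_0,\infty)$ to a function $g$. On each of finitely many intervals, $g$ equals $0$ or $f_X^+\circ v_0$ with $X\in\mathcal F$. By dominated convergence, $a_\I(t)\to\int_t^\infty\Lambda_g$ for $t\ge t_0$, where
\begin{equation}\label{shapeg}
\Lambda_g(t)=-\int_t^\infty\frac{(y-t)^{r-1}}{(r-1)!}\,\frac{g'(y)}{v_0'(y)}\,dy .
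\end{equation}

The function $g$ has no jumps in $(t_0,\infty)$. Indeed, at a jump the larger one-sided value is positive and belongs to a phase in $\mathcal F$. Extend that phase a short fixed distance across the jump. This produces itineraries again, and raises $F(\I,v_0)$ by a fixed amount in the limit, contradicting \eqref{scaling}.

So $g$ is continuous and nonincreasing, and it stays at zero once it gets there. While positive, it can pass from $f_X\circ v_0$ to a different function $f_{X'}\circ v_0$ only at a point where the two agree. At least one of $X,X'$ does not contain the vertex $0$. By Lemma~\ref{lem:finite}, these points therefore lie in a bounded interval, and by Lemma~\ref{lem:analytic} there are finitely many of them.

It follows that only finitely many $g$ can occur. The functions $\Lambda_g$ thus form a finite set $\mathcal L$. Each is continuous, nonincreasing, piecewise real-analytic, and tends to zero.

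Every sequence of itineraries with $F(\I,v_0)\to r\kappa$ has a subsequence as above. So for small $\delta$, each itinerary in Lemma~\ref{lem:chernoff} has $a_\I(t)$ within $\eps$ of $\int_t^\infty\Lambda$ at all the chosen points $t$, for a single $\Lambda\in\mathcal L$. Since $\widehat\la$ is monotone, closeness of tail integrals on a long fine grid implies uniform closeness on $[2t_0,\infty)$. As $t_0$ was arbitrary, this proves the concentration statement of Theorem~\ref{thm:phases} under our standing assumptions.

Finally, suppose that only one accessible phase $X$ has a pressure which is positive somewhere. Then the constant itinerary $X$ is optimal, and $g_\I\le f_X^+\circ v_0$ for every $\I$. So the only possible limit is $g=f_X^+\circ v_0$, and \eqref{shapeg} is \eqref{shape} with $f_X$ in place of $f$. The area is
\[
\int_0^\infty\Lambda_g=-\frac{d}{d\kappa}\int_0^\infty f_X^+(\kappa\psi_0(y))\,dy=-\frac d{d\kappa}\,A\kappa^{-1/r}=1 .
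\]
Thus $\Lambda_g$ is the limit shape. By Lemma~\ref{lem:analytic}, it is real-analytic where it is positive.

\subsection{Proof of Theorems~\ref{thm:main} and~\ref{thm:phases}}
In Theorem~\ref{thm:phases} we have $G=1$, so the standing assumptions hold trivially.

In Theorem~\ref{thm:main}, Lemmas~\ref{lem:access}, \ref{lem:one} and~\ref{lem:prouhet} show that $\Gamma_1$ and $\Gamma_G$ each have a single phase, which is accessible and has pressure $f$. So $A_G=A_1=\int_0^\infty f^+(y^r/r!)\,dy$, and the last paragraph of \S\ref{optimal} applies.\qed

\subsection{Proof of Corollary~\ref{cor:convex}}
Let $P=\sum w_jz^j-z^k$. By Jensen's inequality, $P(z)>0$ for positive $z\ne1$. The root at $1$ is double, since $P''(1)$ is the variance of $w$. Thus $\rho=1$ and $r=2$, and no leading quotient has a positive root.

If $|z|=1$ and $P(z)=0$, then $z^j=z^k$ whenever $w_j>0$, including $j=0$. So $z^p=1$, where $p$ is the greatest common divisor of $k$ and the support of $w$. Conversely, $P$ is a polynomial in $z^p$, so every $p$-th root of unity is a root of multiplicity exactly two. Hence the system is tame, with $G=(1+z+\dots+z^{p'-1})^2$, where $p'$ is the greatest common divisor of the numbers $p$.\qed

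\subsection{Proof of Corollary~\ref{cor:three}}
If $r=2$, the $Q_k$ are constants and Theorem~\ref{thm:main} applies. Let $r=1$, so that $G=1$. The leading inequalities say that $d_i\ge\Psi(d_{i+1})$, where $\Psi\ge0$ is a maximum of affine functions with slopes less than $1$. So $d-\Psi(d)$ increases to infinity. There is therefore an integer $d_*$ such that a smaller label can follow $d$ if and only if $d\ge d_*$, and in that case $d-1$ can follow $d$.

Every closed walk with nonconstant labels has a label $d\ge d_*$. From any vertex we can jump to a huge label, descend by unit steps to $d$, and then follow that closed walk. So all such walks lie in one phase $X$. This phase is reachable from every vertex, and hence accessible by Lemma~\ref{lem:access}.

Every other phase is a single loop, and has pressure at most $0$. Thus $f^+=f_X^+$, and the last paragraph of \S\ref{optimal} applies.\qed

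\section{Final remarks and open problems}\label{sec:final}

\subsection{}
Formula \eqref{shape} is modelled on \cite[Theorem~5.1]{DP}, with $\phi$ in place of the mean of a geometric random variable. The use of slacks as coordinates comes from \cite{A,CS,P}. The view of a limit shape as a maximizer of local entropy is classical; see \cite{DVZ,Sh}.

The pressure of a countable graph, and the renewal equation in Lemma~\ref{lem:analytic}, belong to the theory developed in \cite{VJ,Sa}. The detours in that lemma follow the idea of Kesten's pattern theorem~\cite{K}. The polynomial $\Pi$ in Lemma~\ref{lem:prouhet} is a variant of Prouhet's construction; see~\cite{W}.

\subsection{}
The formula in Theorem~\ref{thm:growth}(1) with $r=1$ has the same form as the first terms in Mahler's problem on partitions into powers~\cite{dB}. The logarithmic triangle is a substitute for the limit shape in this regime, of the kind called for in \cite[\S13.2]{DP}. It applies in particular to the exponential examples of \cite{CS,P} which have the form \eqref{system}.

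\subsection{}\label{open:wild}
For systems which are not tame, we prove only Theorem~\ref{thm:growth} and Proposition~\ref{prop:lower}. An example is
\[
3-5z+5z^4-3z^5=(1-z)^3(3+4z+3z^2).
\]
Here \eqref{hyperbolic} fails, since $d$ can carry a large oscillation with an irrational frequency. We expect Theorem~\ref{thm:main} to remain true.

\subsection{}\label{open:ties}
In Theorem~\ref{thm:phases}, the proof produces more than one curve only if different limiting itineraries tie exactly in \eqref{variational}. We do not know whether this can happen. Is there a system with $\rho=1$ and no limit shape?

\end{document}
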